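\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\Mu}{\mathrm{M}^{\mathrm{u}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\mult}{mult}
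\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\title{Positivity of the CM line bundle via Seshadri's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The CM line bundle is the natural polarization of the moduli space of
$K$-polystable Fano varieties. Codogni and Patakfalvi proved that it is nef and
that it is big on every proper subvariety meeting the uniformly $K$-stable
locus, and they deduced a quasi-projectivity statement for that locus. We give a
short proof of their theorem in which positivity is tested only on families over
curves. One application of Nadel vanishing bounds the slopes of the
anti-pluricanonical direct images. The equations of a single orbit closure then
show that the CM line bundle has positive Seshadri constant at each uniformly
$K$-stable point.
\end{abstract}

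\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\emph{Everything below is defined over an algebraically closed field $k$ of
characteristic zero, and Fano varieties are assumed to be klt.}

\subsection{Main theorem}

$K$-stability selects the Fano varieties that have a reasonable moduli theory.
Given an integer $n>0$ and a rational number $v>0$, we consider
\begin{itemize}
\item the stack $\sM=\sM^{\text{K-ss}}_{n,v}$ of $n$-dimensional $K$-semistable
Fano varieties $F$ with $(-K_F)^n=v$,
\item its good moduli space $\pi:\sM\to\rM=\rM^{\text{K-ps}}_{n,v}$, and
\item the open subspace $\Mu\subseteq\rM$ of uniformly $K$-stable varieties.
\end{itemize}
The Chow--Mumford (CM) line bundle $\lambda$ is a $\bQ$-line bundle on $\sM$.
Its degree on a family $X\to T$ over a smooth projective curve is
$-(-K_{X/T})^{n+1}$, and this is the only property of it that we use. Our
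purpose is to give a short proof of the following result.

\begin{theorem}[{\cite[Thm 1.1]{CP21}}]\label{thm:main}
The CM line bundle $\lambda$ descends to a $\bQ$-line bundle $L$ on $\rM$, and
the following hold.
\begin{enumerate}
\item\label{main:nef} {\scshape Nefness:} $\lambda$ is nef on $\sM$, and $L$ is
nef on $\rM$.
\item\label{main:big} {\scshape Bigness:} $L$ is big on each irreducible closed
subspace $V\subseteq\rM$ that is proper over $k$ and meets $\Mu$.
\item\label{main:qproj} {\scshape Quasi-projectivity:} For each closed subspace
$V\subseteq\rM$ that is proper over $k$, the space $V\cap\Mu$ has
quasi-projective normalization.
\end{enumerate}
\end{theorem}

\begin{remark}
Nef means of non-negative degree on every smooth projective curve mapping to the
stack or space. For reducible $V$, point (\ref{main:big}) is to be read, as in
the proof in \cite{CP21}, on each component that meets $\Mu$. The results of
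\cite{CP21} on pairs, and on families with arbitrary special fibers, are not part
of Theorem \ref{thm:main}. We neither use nor reprove them.
\end{remark}

\subsection{Technical statements}

The first technical statement concerns the vector bundles
$\sE_q=f_*\sO_X(-qK_{X/T})$. The integer $q_0=q_0(n,v)$, the stability
thresholds $\delta_q$ and $\delta$, and the minimal slope $\mu_{\min}$ are
recalled in Section \ref{sec:notation}.

\begin{theorem}\label{thm:slopes}
Let $f:X\to T$ be a family in $\sM$ over a smooth projective curve, let $F$ be
one of its closed fibers, and let $q$ be a positive multiple of $q_0$.
\begin{enumerate}
\item\label{sl:cm} {\scshape CM degree:} $\deg\lambda\geq0$.
\item\label{sl:upper} {\scshape Upper bound:} If $\delta_q(F)\geq1$, then
$\deg\sE_q\leq0$.
\item\label{sl:lower} {\scshape Lower bound:} If $\theta$ is rational and
$1<\theta<\min\{\delta(F),2\}$, then
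\[
\mu_{\min}(\sE_q)\geq-\frac{q\theta}{(\theta-1)(n+1)v}\deg\lambda .
\]
\end{enumerate}
\end{theorem}

The second one is a quantitative form of point (\ref{main:big}) of Theorem
\ref{thm:main}.

\begin{theorem}\label{thm:seshadri}
For each closed point $x\in\Mu$ there is a rational number $\varepsilon>0$ with
the following properties.
\begin{enumerate}
\item\label{se:curve} If $\gamma:T\to\rM$ is a non-constant morphism from a
smooth projective curve, and $\gamma^{-1}(x)$ is its scheme theoretic fiber,
then $\deg\gamma^*L\geq\varepsilon\deg\gamma^{-1}(x)$.
\item\label{se:volume} If $V\subseteq\rM$ is an integral closed subspace through
$x$, proper over $k$ and of dimension $e>0$, then
$(L|_V)^e\geq\varepsilon^e\mult_xV$.
\end{enumerate}
\end{theorem}

\subsection{Earlier proofs and related results}

The proof in \cite{CP21} has three parts. Over curves, semi-positivity and a
bound for the nef threshold of $-K_{X/T}$ are obtained from high fiber powers of
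the family and the central limit theorem. Over higher dimensional bases, bigness
is deduced from Koll\'ar's ampleness lemma \cite{Kol90}, a further fiber power,
and the duality theorem of \cite{BDPP13}. Finally, a suitable family over a cover
of $V$ is constructed using the moduli of stable pairs and the Minimal Model
Program.

The first part has been reproved twice. Xu and Zhuang \cite{XZ20} use Ding
invariants of filtrations. The shortest treatment that we know is the note
\cite{CP23}, which lifts basis type divisors to the total space and then appeals
to \cite[Prop 7.2]{CP21} and to Fujino's semi-positivity theorem \cite{Fuj18}.
That note does not treat bigness. Xu and Zhuang do treat it, by refining the
ampleness lemma and testing against covering families of curves. Their theorem is
stronger than Theorem \ref{thm:main}: together with \cite{LXZ22}, it shows that
$L$ is ample on $\rM$. See \cite{Xu25} for an exposition and \cite{Aps26} for a
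recent extension along the same lines. None of these results is used here.

Our proof needs no fiber powers, no semi-positivity theorem for direct images, no
cone duality and no extension of families over higher dimensional bases. Lemma
\ref{lem:orbit}, which is elementary, takes the place of the ampleness lemma.

Several ingredients are borrowed. The use of Harder--Narasimhan filtrations in
this problem is due to \cite{CP21}. Lemma \ref{lem:lift} and its proof are those
of \cite[Lem 3.1]{CP23}. Point (\ref{sl:cm}) of Theorem \ref{thm:slopes} is in
\cite{CP21}, and point (\ref{sl:lower}) is a variant of the nef threshold bound
proved there. Playing a vanishing theorem against $H^1(T,\omega_T)\neq0$ goes
back to Koll\'ar \cite{Kol86}, and feeding a slope estimate back into itself goes
back to Viehweg \cite{Vie83}. Lemma \ref{lem:orbit} is a pointwise relative of
the ampleness lemma and of the method of Cornalba and Harris \cite{CH88}.
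Seshadri's criterion was applied to the moduli of curves by Cornalba
\cite{Cor93}. What we add is the single inequality of Proposition
\ref{prop:key}, its use at a fixed level $q$, and the resulting Seshadri bound.

\subsection{Outline of the proof}

\subsubsection{Semi-positivity}
A basis type divisor on one fiber extends to a divisor $D$ on $X$ whose class
records the slope of $\sE_q$. The stability threshold controls the singularities
of $D$ near that fiber. Nadel vanishing then bounds from below the degrees of the
line bundle quotients of every $\sE_p$. The cases $p=0$ and $p>0$ of this bound
give all of Theorem \ref{thm:slopes}.

\subsubsection{Positivity}
Let $F$ be uniformly $K$-stable. The equations of the orbit closure of a Hilbert
point of $F$ give a homomorphism
$\sE_q^{\otimes N}\to(\det\sE_{dq})^{\otimes m}$ on the stack, which has an
isolated zero at $[F]$. On a curve through $[F]$, the target has non-positive
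degree, while the slopes of the source are at least a fixed multiple of
$-\deg\lambda$. So $\deg\lambda$ bounds the number of zeros, counted with
multiplicity. This is the Seshadri bound. As $F$ is fixed, the constants are
automatically independent of the curve.

\subsection{Organization of the paper}

Section \ref{sec:notation} lists the background that we quote. Theorem
\ref{thm:slopes} is proved in Section \ref{sec:semipos}. Section \ref{sec:pos}
contains the Seshadri bound on the stack. In Section \ref{sec:main} we pass to
the moduli space and prove Theorems \ref{thm:seshadri} and \ref{thm:main}.

\section{Notation}\label{sec:notation}

Two of our references, \cite{BJ20} and \cite{LWX18}, work over $\mathbb{C}$. The
statements that we take from them are insensitive to extensions of algebraically
closed fields, so they hold over $k$ by the Lefschetz principle.

\subsection{The moduli space}

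The setting of Theorem \ref{thm:main} is provided by
\cite{Jia20,BX19,ABHX20,Xu20,BLX22,BL22}: $\sM$ is an Artin stack of finite type,
$\rM$ is a separated algebraic space of finite type, and $\Mu$ is open. We also
use two standard facts.
\begin{itemize}
\item[(M1)] If $x\in\Mu$ is the point of the uniformly $K$-stable variety $F$,
then $[F]$ is the only point of $\pi^{-1}(x)$. Indeed, $\Aut(F)$ is finite
\cite[Cor 1.3]{BX19}, and any other point of the fiber would specialize to $[F]$
and have a stabilizer of smaller dimension.
\item[(M2)] Let $R$ be a DVR with fraction field $K$, and let
$\Spec K\to\sM$ lift the generic point of a morphism $\Spec R\to\rM$. Then the
lift extends over some DVR that dominates $R$ and whose fraction field is finite
over $K$. This is a general property of good moduli spaces
\cite[Thm A.8]{AHH23}.
\end{itemize}

As $\sM$ is of finite type, we may fix an integer $q_0>0$ with the following
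property. For all positive multiples $q$ of $q_0$ and all families $f:X\to T$ in
$\sM$, the sheaf $\sO_X(-qK_{X/T})$ is a relatively very ample line bundle,
compatible with base-change and without higher cohomology on the fibers. Its
direct images define a vector bundle $\sE_q$ on $\sM$. We put $\sE_0=\sO_{\sM}$.
\emph{From now on, $p\geq0$ and $q>0$ denote multiples of $q_0$.}

\subsection{The delta invariant}

Let $F$ be a variety in $\sM(k)$. A \emph{$q$-basis type divisor} on $F$ is a
divisor $\frac1{qr}\sum_{i=1}^r\{e_i=0\}$, where $e_1,\dots,e_r$ is a basis of
$H^0(F,-qK_F)$. The infimum of the log canonical thresholds of these divisors is
denoted by $\delta_q(F)$. By \cite{FO18} and \cite[Thms A and B]{BJ20}, the limit
$\delta(F)=\lim_{q\to\infty}\delta_q(F)$ exists, $K$-semistability is equivalent
to $\delta(F)\geq1$, and uniform $K$-stability is equivalent to $\delta(F)>1$.

\subsection{Vector bundles over curves}

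Let $\sE\neq0$ be a vector bundle on a smooth projective curve $T$ of genus $g$.
We write $\mu(\sE)=\deg\sE/\rk\sE$, and $\mu_{\min}(\sE)$ for the smallest slope
in its Harder--Narasimhan filtration. The following facts are classical, see
\cite[Sec 6.4]{Laz04} for the first two.
\begin{itemize}
\item[(V1)] $\mu_{\min}(\sE)$ is the infimum of $\deg Q/\deg\tau$, taken over
the finite covers $\tau:T'\to T$ by smooth curves and the line bundle quotients
$Q$ of $\tau^*\sE$.
\item[(V2)] $\mu_{\min}(\sE^{\otimes a})=a\,\mu_{\min}(\sE)$ for all $a>0$.
\item[(V3)] If $\mu_{\min}(\sE)\geq2g$, then $\sE$ is globally generated, because
$H^1(T,\sE(-t))=0$ for every $t\in T$ by Serre duality.
\end{itemize}

\subsection{Families over curves}

\begin{notation}\label{not:family}
Let $T$ be a smooth projective curve of genus $g$, and let $f:X\to T$ be the
family given by a morphism $T\to\sM$. In particular, $X$ is a normal projective
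variety, and $A:=-K_{X/T}$ is $\bQ$-Cartier and $f$-ample. We keep the symbols
$\sE_q$ and $\lambda$ for their pullbacks to $T$, so $\deg\lambda=-A^{n+1}$. Fix
a closed point $t\in T$, and set $F:=X_t$.
\end{notation}

In this situation $\deg\sE_q=\chi(X,qA)+(g-1)\rk\sE_q$ and
$\rk\sE_q=\chi(F,-qK_F)$. So asymptotic Riemann--Roch gives
\begin{equation}\label{eq:limit}
\lim_{q\to\infty}\frac{\mu(\sE_q)}{q}=\frac{A^{n+1}}{(n+1)v}
=-\frac{\deg\lambda}{(n+1)v}.
\end{equation}

\section{Semi-positivity}\label{sec:semipos}

\subsection{Lifting basis type divisors}

\begin{lemma}\label{lem:lift}
In the situation of Notation \ref{not:family}, let $b<\mu(\sE_q)/q$ be rational.
Then there is an effective $\bQ$-divisor $D\sim_{\bQ}A-bF$ whose support does not
contain $F$, and such that $D|_F$ is of $q$-basis type.
\end{lemma}

\begin{proof}
Take a basis $e_1,\dots,e_r$ of $\sE_q|_t=H^0(F,-qK_F)$ adapted to the
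Harder--Narasimhan filtration of $\sE_q$. Let $\sF_i$ be the smallest step of the
filtration whose fiber at $t$ contains $e_i$. Then
$\sum_i\mu_{\min}(\sF_i)=\deg\sE_q>qrb$. So there are rational numbers
$b_i<\mu_{\min}(\sF_i)$ with $\sum_ib_i=qrb$.

By (V2) and (V3), the bundles $\sF_i^{\otimes a}(-ab_it)$ are globally generated
for $a$ large and divisible. Trivialize $\sO_T(t)$ near $t$, and take a section
of the $i$-th bundle with value $e_i^{\otimes a}$ at $t$. Its image under the
multiplication map $\sE_q^{\otimes a}\to\sE_{aq}$ defines an effective divisor
$D_i\sim aqA-ab_iF$ with $D_i|_F=a\{e_i=0\}$. Set $D:=\frac1{aqr}\sum_iD_i$.
\end{proof}

\subsection{The slope inequality}

\begin{proposition}\label{prop:key}
In the situation of Notation \ref{not:family}, let $s$ be a real number such that
$A+sF$ is nef, and let $\theta$ be rational with
$0<\theta<\min\{\delta_q(F),p+1\}$. Then
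\begin{equation}\label{eq:key}
\mu_{\min}(\sE_p)\geq\theta\,\frac{\mu(\sE_q)}{q}-(p+1-\theta)s .
\end{equation}
\end{proposition}

\begin{proof}
The pullback of $f$ along a finite cover $\tau$ of $T$ still has $F$ as a fiber,
and it satisfies the hypotheses with $s\deg\tau$ in place of $s$. The right hand
side of \eqref{eq:key} then gets multiplied by $\deg\tau$. So, by (V1), it
suffices to show that each line bundle quotient $Q$ of $\sE_p$ has degree at
least this right hand side.

Suppose that $Q$ does not. Then there is a rational number $b<\mu(\sE_q)/q$ such
that
\[
s':=\frac{\theta b-\deg Q}{p+1-\theta}>s .
\]
Let $D$ be given by Lemma \ref{lem:lift}, and set $P:=pA+f^*(K_T-Q)$. This is a
Cartier divisor, and
\[
P-K_X-\theta D\equiv(p+1-\theta)(A+s'F).
\]
This class is ample, since $A+sF$ is nef, $A$ is $f$-ample and $s'>s$. Let $\sJ$
be the multiplier ideal of $(X,\theta D)$. Nadel vanishing
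\cite[Thm 9.4.17]{Laz04} gives $H^1(X,\sJ(P))=0$. Hence
$H^1(T,f_*(\sJ(P)))=0$ by the Leray spectral sequence.

As $\theta<\delta_q(F)$, the pair $(F,\theta D|_F)$ is klt. By inversion of
adjunction \cite[Thm 5.50]{KM98}, $\sJ$ is trivial near $F$. Therefore the
composition
\[
f_*(\sJ(P))\hookrightarrow f_*\sO_X(P)=\sE_p\otimes Q^{-1}\otimes\omega_T
\twoheadrightarrow\omega_T
\]
is surjective near $t$. A generically surjective map of coherent sheaves on a
curve is surjective on $H^1$. This contradicts $H^1(T,\omega_T)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slopes}]
Choose $s$ such that $A+sF$ is nef. For $p=0$, inequality \eqref{eq:key} reads
\begin{equation}\label{eq:pzero}
\theta\,\frac{\mu(\sE_q)}{q}\leq(1-\theta)s
\qquad\text{for all rational }0<\theta<\min\{\delta_q(F),1\}.
\end{equation}

\emph{Point (\ref{sl:cm}).} As $\delta(F)\geq1$, each fixed $\theta\in(0,1)$ is
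allowed in \eqref{eq:pzero} for all $q\gg0$. Let first $q\to\infty$, using
\eqref{eq:limit}, and then $\theta\to1$.

\emph{Point (\ref{sl:upper}).} Keep $q$ fixed, and let $\theta\to1$ in
\eqref{eq:pzero}.

\emph{Point (\ref{sl:lower}).} We prove the bound for $\sE_p$, where $p>0$. The
surjection $f^*\sE_p\to\sO_X(pA)$ and (V1) show that $pA-\mu_{\min}(\sE_p)F$ has
non-negative degree on horizontal curves. It is positive on vertical ones. So we
may take $s=-\mu_{\min}(\sE_p)/p$ in Proposition \ref{prop:key}. For $q\gg0$ we
have $\theta<\delta_q(F)$, and \eqref{eq:key} rearranges to
\[
(\theta-1)\,\frac{\mu_{\min}(\sE_p)}{p}\geq\theta\,\frac{\mu(\sE_q)}{q}.
\]
Let $q\to\infty$, and use \eqref{eq:limit}.
\end{proof}

\section{Positivity}\label{sec:pos}

\begin{notation}\label{not:point}
Let $x\in\Mu$ be a closed point, with ideal sheaf $\fm_x\subseteq\sO_{\rM}$, and
let $F$ be the corresponding variety. Let $\sM_F$ be the connected component of
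$\sM$ containing $[F]$. Since $\delta(F)>1$, we may fix $q$ such that
$\delta_{dq}(F)\geq1$ for all integers $d>0$.
\end{notation}

\subsection{The equations of one orbit}

\begin{lemma}\label{lem:orbit}
In the situation of Notation \ref{not:point}, there are integers $d,m,N>0$, an
open neighborhood $\sU\subseteq\sM_F$ of $[F]$, and a homomorphism
\[
\Phi:\sE_q^{\otimes N}\to(\det\sE_{dq})^{\otimes m}
\]
of vector bundles on $\sM_F$ such that
\begin{enumerate}
\item\label{orb:nonzero} $\Phi$ is non-zero at each $k$-point of $\sU$ other than
$[F]$, and
\item\label{orb:zero} the image of $\Phi$ lies in
$\fm_x\cdot(\det\sE_{dq})^{\otimes m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\sM_F$ is of finite type, there is a $d>0$ such that for all
$F'\in\sM_F(k)$ the map
\[
\Sym^dH^0(F',-qK_{F'})\to H^0(F',-dqK_{F'})
\]
is surjective, and its kernel cuts out $F'$ in the embedding given by
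$|-qK_{F'}|$. Let $r$ and $r'$ be the ranks of $\sE_q$ and $\sE_{dq}$ on $\sM_F$,
and set
\[
H:=k^r,\qquad G:=\GL(H),\qquad W:={\textstyle\bigwedge^{r'}}\Sym^dH .
\]
An isomorphism $H\cong H^0(F',-qK_{F'})$ makes $\det H^0(F',-dqK_{F'})$ a
quotient of $W$. This quotient is a point of $\bP(W)$, called a Hilbert point of
$F'$. The Hilbert points of $F'$ form one $G$-orbit, which determines $F'$ up to
isomorphism. In families, they define a morphism $\sM_F\to[\bP(W)/G]$.

Let $O$ be the orbit belonging to $F$. The set $\overline O\setminus O$ is closed
and $G$-invariant, so the varieties whose Hilbert points avoid it form an open
neighborhood $\sU$ of $[F]$.

Let $J\subseteq\Sym^mW$ be the space of degree $m$ forms vanishing on
$\overline O$, with $m$ so large that their common zero set is $\overline O$.
Then $J$ is a subrepresentation of $\Sym^mW$, which is a quotient of
$H^{\otimes N}$ for $N=mdr'$. By complete reducibility, there is a $G$-linear map
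$H^{\otimes N}\to\Sym^mW$ with image $J$. Being $G$-linear, it induces the first
arrow of
\[
\Phi_0:\ \sE_q^{\otimes N}\longrightarrow
\Sym^m{\textstyle\bigwedge^{r'}}\Sym^d\sE_q\longrightarrow
(\det\sE_{dq})^{\otimes m},
\]
where the second arrow comes from multiplication of sections. At $[F']$, this
composition evaluates the forms of $J$ at a Hilbert point of $F'$. So it vanishes
at $[F']$ exactly when that point lies in $\overline O$. Hence $[F]$ is the only
zero of $\Phi_0$ in $\sU(k)$.

Write the image of $\Phi_0$ as $\fa\cdot(\det\sE_{dq})^{\otimes m}$, where $\fa$
is an ideal sheaf. By (M1), $\fa$ vanishes at all points of $\pi^{-1}(x)$. The
Nullstellensatz, applied on a smooth atlas of finite type, gives an $\ell>0$ with
$\fa^\ell\subseteq\fm_x\cdot\sO_{\sM_F}$. Take $\Phi:=\Phi_0^{\otimes\ell}$, and
replace $m$ and $N$ by $\ell m$ and $\ell N$.
\end{proof}

\subsection{Curves through a uniformly $K$-stable point}

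\begin{proposition}\label{prop:stack}
In the situation of Notation \ref{not:point}, there is a rational number
$\varepsilon>0$ with the following property. If $\nu:T\to\sM$ is a morphism from
a smooth projective curve such that $\pi\circ\nu$ is not constant, and
$\Sigma:=(\pi\circ\nu)^{-1}(x)$, then
$\deg\nu^*\lambda\geq\varepsilon\deg\Sigma$.
\end{proposition}

\begin{proof}
Take $d,m,N,\sU$ and $\Phi$ from Lemma \ref{lem:orbit}. Fix a rational number
$\theta$ with $1<\theta<\min\{\delta(F),2\}$, and set
\[
c:=\frac{q\theta}{(\theta-1)(n+1)v},\qquad\varepsilon:=\frac1{Nc}.
\]
None of these choices depends on $\nu$.

If $\Sigma$ is empty, then Theorem \ref{thm:slopes}(\ref{sl:cm}) applies.
Otherwise, $F$ is a fiber of the family over $T$ by (M1), and $\nu$ lands in
$\sM_F$. The open set $\nu^{-1}(\sU)$ is non-empty and $\Sigma$ is finite, so
$\nu^*\Phi\neq0$ by Lemma \ref{lem:orbit}(\ref{orb:nonzero}). Its image is thus a
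line bundle quotient of $\nu^*\sE_q^{\otimes N}$. By Lemma
\ref{lem:orbit}(\ref{orb:zero}), this line bundle is contained in
$(\det\nu^*\sE_{dq})^{\otimes m}(-\Sigma)$. So (V1) and (V2) give the middle
inequality of
\[
-Nc\deg\nu^*\lambda\ \leq\ N\mu_{\min}(\nu^*\sE_q)\ \leq\
m\deg\nu^*\sE_{dq}-\deg\Sigma\ \leq\ -\deg\Sigma .
\]
The outer two are points (\ref{sl:lower}) and (\ref{sl:upper}) of Theorem
\ref{thm:slopes}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

It remains to pass from $\sM$ to $\rM$. The next two lemmas are standard, and we
include their proofs for completeness.

\begin{lemma}\label{lem:descent}
There is a $\bQ$-line bundle $L$ on $\rM$ with $\pi^*L=\lambda$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a positive multiple of $\lambda$ that is a line bundle. By
\cite[Thm 10.3]{Alp13}, a line bundle descends along $\pi$ if the stabilizers of
the closed points act trivially on its fibers. For $F\in\sM(k)$, let $\chi$ be
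the character by which the linear algebraic group $\Aut(F)$ acts on
$\Lambda|_{[F]}$, and let $\rho:\bG_m\to\Aut(F)$ be a one-parameter subgroup. The
line bundles $\sO_{\bP^1}(\pm1)$ give two morphisms $\bP^1\to B\bG_m\to\sM$, on
which $\Lambda$ has degrees $\pm\langle\chi,\rho\rangle$. Both degrees are
non-negative by Theorem \ref{thm:slopes}(\ref{sl:cm}), so
$\langle\chi,\rho\rangle=0$. Hence $\chi$ is trivial on a maximal torus, and so
on the identity component of $\Aut(F)$. The number of components of $\Aut(F)$ is
bounded, as the inertia stack of $\sM$ is of finite type. So some power of
$\Lambda$ descends.
\end{proof}

\begin{lemma}\label{lem:curves}
For each morphism $\gamma:T\to\rM$ from a smooth projective curve, there are a
finite cover $\tau:T'\to T$ by a smooth projective curve and a morphism
$\nu:T'\to\sM$ such that $\pi\circ\nu=\gamma\circ\tau$.
\end{lemma}

\begin{proof}
As $\pi$ is surjective and of finite type, after replacing $T$ by a finite cover
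we may lift $\gamma$ away from finitely many points $t_i$. By (M2), for each $i$
there is a finite extension $K_i$ of $k(T)$ over which the lift extends across
some point above $t_i$. Let $T'\to T$ be a Galois cover whose function field
contains all the $K_i$. The Galois group is transitive on the points above $t_i$,
and the generic lift is defined over $k(T)$. So the lift extends across each of
these points. These extensions glue to the required $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:seshadri}]
Take $\varepsilon$ from Proposition \ref{prop:stack}. Both sides of the
inequality in point (\ref{se:curve}) get multiplied by $\deg\tau$ under a finite
cover $\tau$. So this point follows from Lemma \ref{lem:curves} and Proposition
\ref{prop:stack}.

Point (\ref{se:volume}) follows by the usual argument for Seshadri's criterion.
By Chow's lemma for algebraic spaces \cite[IV.3.1]{Knu71}, there is a birational
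morphism $\sigma:Y\to V$ from a projective variety that factors through the
blow-up of $V$ at $x$. Write $\fm_x\cdot\sO_Y=\sO_Y(-E)$. \emph{We claim that
$\sigma^*L-\varepsilon E$ is nef.} Let $\Gamma\subseteq Y$ be an integral curve.
If $\sigma(\Gamma)$ is a curve, then point (\ref{se:curve}), applied to the
normalization of $\Gamma$, says that
$\sigma^*L\cdot\Gamma\geq\varepsilon E\cdot\Gamma$. If $\sigma(\Gamma)$ is a
point, then $\sigma^*L\cdot\Gamma=0$, and $E\cdot\Gamma\leq0$ because
$\sO_Y(-E)$ is globally generated relative to $V$. This proves the claim.

A nef divisor has non-negative top self-intersection \cite[Thm 1.4.9]{Laz04}, and
$\sigma^*L$ is trivial on $E$. Therefore
\[
0\leq(\sigma^*L-\varepsilon E)^e=(L|_V)^e+\varepsilon^e(-E)^e
=(L|_V)^e-\varepsilon^e\mult_xV.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The descent $L$ exists by Lemma \ref{lem:descent}.

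\emph{Point (\ref{main:nef}).} The nefness of $\lambda$ is Theorem
\ref{thm:slopes}(\ref{sl:cm}). By Lemma \ref{lem:curves}, it implies the nefness
of $L$.

\emph{Point (\ref{main:big}).} We may assume that $V$ is reduced and of positive
dimension. Apply Theorem \ref{thm:seshadri}(\ref{se:volume}) at any closed point
of $V\cap\Mu$. It shows that the nef $\bQ$-line bundle $L|_V$ has positive top
self-intersection, so it is big.

\emph{Point (\ref{main:qproj}).} As in \cite{CP21}, we use the following general
criterion of Nakai--Moishezon type \cite[Thm 6.1]{LWX18}. Let $Z$ be a normal
proper algebraic space, $Z^\circ\subseteq Z$ an open subspace, and $B$ a line
bundle on $Z$. Suppose that $B^{\dim S}\cdot S\geq0$ for every integral closed
subspace $S\subseteq Z$, with strict inequality whenever $S$ meets $Z^\circ$.
Then $Z^\circ$ is a quasi-projective scheme.

Let $Z$ be the normalization of an irreducible component of $V$, let $Z^\circ$ be
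the preimage of $\Mu$, and let $B$ be the pullback of a positive multiple of $L$
that is a line bundle. The morphism $Z\to\rM$ is finite. So the hypotheses of the
criterion follow from points (\ref{main:nef}) and (\ref{main:big}) and the
projection formula. The normalization of $V\cap\Mu$ is the disjoint union of
these finitely many $Z^\circ$, and hence it is quasi-projective.
\end{proof}

\begin{thebibliography}{ABHX20}

\bibitem[Alp13]{Alp13} J.~Alper, \emph{Good moduli spaces for Artin stacks},
Ann. Inst. Fourier \textbf{63} (2013).

\bibitem[ABHX20]{ABHX20} J.~Alper, H.~Blum, D.~Halpern-Leistner and C.~Xu,
\emph{Reductivity of the automorphism group of K-polystable Fano varieties},
Invent. Math. \textbf{222} (2020).

\bibitem[AHH23]{AHH23} J.~Alper, D.~Halpern-Leistner and J.~Heinloth,
\emph{Existence of moduli spaces for algebraic stacks}, Invent. Math.
\textbf{234} (2023).

\bibitem[Aps26]{Aps26} D.~Apsley, \emph{Positivity of the CM line bundle on
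weighted K-moduli spaces}, arXiv:2612.37453.

\bibitem[BJ20]{BJ20} H.~Blum and M.~Jonsson, \emph{Thresholds, valuations, and
K-stability}, Adv. Math. \textbf{365} (2020).

\bibitem[BL22]{BL22} H.~Blum and Y.~Liu, \emph{Openness of uniform K-stability in
families of $\bQ$-Fano varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{55}
(2022).

\bibitem[BLX22]{BLX22} H.~Blum, Y.~Liu and C.~Xu, \emph{Openness of
K-semistability for Fano varieties}, Duke Math. J. \textbf{171} (2022).

\bibitem[BX19]{BX19} H.~Blum and C.~Xu, \emph{Uniqueness of K-polystable
degenerations of Fano varieties}, Ann. of Math. \textbf{190} (2019).

\bibitem[BDPP13]{BDPP13} S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un and
T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and
varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013).

\bibitem[CP21]{CP21} G.~Codogni and Zs.~Patakfalvi, \emph{Positivity of the CM
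line bundle for families of K-stable klt Fano varieties}, Invent. Math.
\textbf{223} (2021), arXiv:1806.07180.

\bibitem[CP23]{CP23} G.~Codogni and Zs.~Patakfalvi, \emph{A note on families of
K-semistable log-Fano pairs}, in: Birational geometry, K\"ahler--Einstein metrics
and degenerations, Springer, 2023, arXiv:2107.07902.

\bibitem[Cor93]{Cor93} M.~Cornalba, \emph{On the projectivity of the moduli
spaces of curves}, J. Reine Angew. Math. \textbf{443} (1993).

\bibitem[CH88]{CH88} M.~Cornalba and J.~Harris, \emph{Divisor classes associated
to families of stable varieties, with applications to the moduli space of
curves}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{21} (1988).

\bibitem[Fuj18]{Fuj18} O.~Fujino, \emph{Semipositivity theorems for moduli
problems}, Ann. of Math. \textbf{187} (2018).

\bibitem[FO18]{FO18} K.~Fujita and Y.~Odaka, \emph{On the K-stability of Fano
varieties and anticanonical divisors}, Tohoku Math. J. \textbf{70} (2018).

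\bibitem[Jia20]{Jia20} C.~Jiang, \emph{Boundedness of $\bQ$-Fano varieties with
degrees and alpha-invariants bounded from below}, Ann. Sci. \'Ec. Norm. Sup\'er.
\textbf{53} (2020).

\bibitem[Knu71]{Knu71} D.~Knutson, \emph{Algebraic spaces}, Lecture Notes in
Math. 203, Springer, 1971.

\bibitem[Kol86]{Kol86} J.~Koll\'ar, \emph{Higher direct images of dualizing
sheaves I}, Ann. of Math. \textbf{123} (1986).

\bibitem[Kol90]{Kol90} J.~Koll\'ar, \emph{Projectivity of complete moduli},
J. Differential Geom. \textbf{32} (1990).

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of
algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I,
II}, Springer, 2004.

\bibitem[LWX18]{LWX18} C.~Li, X.~Wang and C.~Xu, \emph{Quasi-projectivity of the
moduli space of smooth K\"ahler--Einstein Fano manifolds}, Ann. Sci. \'Ec. Norm.
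Sup\'er. \textbf{51} (2018).

\bibitem[LXZ22]{LXZ22} Y.~Liu, C.~Xu and Z.~Zhuang, \emph{Finite generation for
valuations computing stability thresholds and applications to K-stability}, Ann.
of Math. \textbf{196} (2022).

\bibitem[Vie83]{Vie83} E.~Viehweg, \emph{Weak positivity and the additivity of
the Kodaira dimension for certain fibre spaces}, Adv. Stud. Pure Math. \textbf{1}
(1983).

\bibitem[Xu20]{Xu20} C.~Xu, \emph{A minimizing valuation is quasi-monomial}, Ann.
of Math. \textbf{191} (2020).

\bibitem[Xu25]{Xu25} C.~Xu, \emph{K-stability of Fano varieties}, Cambridge
University Press, 2025.

\bibitem[XZ20]{XZ20} C.~Xu and Z.~Zhuang, \emph{On positivity of the CM line
bundle on K-moduli spaces}, Ann. of Math. \textbf{192} (2020).

\end{thebibliography}

\end{document}
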